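\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.96in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\dx}[1]{\mathop{}\!\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title[A Short Proof of the Inviscid Limit]{A short proof of the inviscid limit for a two-species tissue growth model}
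\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mechanical models of living tissue tie the cell velocity to the pressure by
Brinkman's law if the tissue is viscous, and by Darcy's law if it is not. David,
D\k{e}biec, Mandal and Schmidtchen proved that, for two species sharing a linear
pressure, the first model converges to the second as the viscosity vanishes. In
their proof, and in later ones, the strong convergence of the velocity comes from
an energy equality for the limit problem. We give a short, self-contained proof
which needs neither such an equality nor a logarithmic entropy estimate. It
compares the $L^2$-norm of the viscous density with that of its own mollification,
and it controls the vacuum by a sublinear power of the density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlocal Transport and its Local Limit.}
A population that moves down the gradient of an average of its own density obeys
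\[
  \partial_t n=\nabla\cdot(n\nabla K\star n).
\]
When the kernel $K$ concentrates at the origin, one expects to recover the porous
medium equation, $\partial_t n=\nabla\cdot(n\nabla n)$. A transport equation thus
turns into a parabolic one, and the regularity of the limit has to be extracted
from the dissipation. For a single population without growth this is well
understood, see \cite{LM2001,CEW2023} and the references given there.

\subsection{Populations with a Joint Pressure.}
The question is harder for two populations driven by the same pressure, as in the
models of \cite{BT1983,GP1984}. Only the total density diffuses, and the species
can form sharp interfaces. Compactness arguments therefore rely on weak
convergence of the species, and their fluxes are identified through \emph{strong}
convergence of the common velocity. In the existence theory for Darcy's law, this
was achieved by an Aronson--B\'enilan estimate in \cite{GPS2019}, and by energy
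methods in \cite{PX2020,LX2021,Jac2021,Dav2022}.

\subsection{The Inviscid Limit in the Literature.}
In a viscous tissue, $K$ is the Green's function of Brinkman's equation
\cite{PV2015,DS2020,DPSV2021}. The limit of vanishing viscosity for two species
with linear pressure is the main theorem of David, D\k{e}biec, Mandal and
Schmidtchen \cite{DDMS}. After deriving an inequality for the entropy
$\int n\log n$ and the compactness of the total density, they proceed in three
steps:
\begin{itemize}
  \item[(a)] pass to the limit in the equation for the total density;
  \item[(b)] use an entropy \emph{equality} for the resulting weak solution;
  \item[(c)] compare the two entropy balances, which requires passing to the limit
  in the logarithmic reaction terms and in the entropy at the final time.
\end{itemize}
Elbar and Skrzeczkowski \cite{ES} gave a concise version of this scheme for the
pressure $n^\gamma$, $\gamma>1$. For the linear pressure they return to the
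logarithm and refer to \cite{DDMS} for the treatment of the vacuum. Many
phenotypes are considered in \cite{DMS}. David, Jacobs and Kim \cite{DJK} found a
whole family of dissipation identities for Brinkman's law and used it to treat
general pressure laws and the joint incompressible limit for one species. Lai and
Lu \cite{LL} extended this approach to a continuum of phenotypes. In
\cite{DJK,LL}, too, the velocity is shown to converge by comparison with an energy
relation for the limit problem.

\subsection{Goal and Structure of the Paper.}
Our aim is to prove the theorem of \cite{DDMS} without steps (a), (b) and (c). For
a viscosity $\nu>0$, we study on $Q:=\Rd\times(0,T)$ the system
\begin{equation}\label{eq:Brinkman}
  \left\{
  \begin{aligned}
    \partial_t n_\nu^{(i)}-\nabla\cdot\big(n_\nu^{(i)}\nabla W_\nu\big)
      &=n_\nu^{(i)}G^{(i)}(n_\nu),\qquad i=1,2,\\
    -\nu\Delta W_\nu+W_\nu&=n_\nu:=n_\nu^{(1)}+n_\nu^{(2)},
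  \end{aligned}
  \right.
\end{equation}
with nonnegative data $n_\nu^{(i),\ini}\in L^1(\Rd)\cap L^\infty(\Rd)$, whose sum
we call $n_\nu^\ini$. The second equation is solved by $W_\nu=K_\nu\star n_\nu$,
where $K_\nu$ is positive, has unit mass, and acts as the Fourier multiplier
$(1+\nu|\xi|^2)^{-1}$. Of the assumptions made in \cite{DDMS} on the growth rates,
we keep only the following:
\begin{itemize}
  \item[(G1)] continuity: $G^{(1)},G^{(2)}\in C([0,\infty))$;
  \item[(G2)] saturation: for some $\bar n>0$, both rates are nonpositive on
  $[\bar n,\infty)$.
\end{itemize}
The expected limit is the Darcy system
\begin{equation}\label{eq:Darcy}
  \partial_t n_0^{(i)}-\nabla\cdot\big(n_0^{(i)}\nabla n_0\big)
  =n_0^{(i)}G^{(i)}(n_0),\quad i=1,2,\qquad n_0:=n_0^{(1)}+n_0^{(2)}.
\end{equation}
We use the same notions of solution as \cite{DDMS}. Lebesgue measure is omitted
from the integrals, and $\int$ without a domain stands for $\int_\Rd$.

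\begin{definition}[Weak Solutions -- Brinkman]\label{def:B}
Two nonnegative functions $n_\nu^{(i)}\in L^\infty(0,T;L^1(\Rd)\cap L^\infty(\Rd))$
form a weak solution of System~\eqref{eq:Brinkman} if, with
$W_\nu=K_\nu\star n_\nu$,
\begin{equation}\label{eq:weak}
  \iint_Q n_\nu^{(i)}\Big(\partial_t\varphi-\nabla W_\nu\cdot\nabla\varphi
  +G^{(i)}(n_\nu)\varphi\Big)+\int n_\nu^{(i),\ini}\varphi(\cdot,0)=0
\end{equation}
for $i=1,2$ and all $\varphi\in C_c^\infty(\Rd\times[0,T))$.
\end{definition}

\begin{definition}[Weak Solutions -- Darcy]\label{def:D}
Two nonnegative functions $n_0^{(i)}\in L^\infty(0,T;L^1(\Rd)\cap L^\infty(\Rd))$
form a weak solution of System~\eqref{eq:Darcy} with data $n_0^{(i),\ini}$ if
$n_0\in L^2(0,T;H^1(\Rd))$ and Eq.~\eqref{eq:weak} holds with $\nu=0$ and
$W_0:=n_0$.
\end{definition}

The entropy $\Hc[f]:=\int f(\log f-1)$ will serve only to express a hypothesis on
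the data.

\begin{theorem}[Inviscid Limit]\label{thm:main}
Assume {\rm(G1)} and {\rm(G2)}. Let $(n_\nu^{(1)},n_\nu^{(2)})$ be weak solutions
of System~\eqref{eq:Brinkman}, for a sequence $\nu\to0$, such that
\begin{equation}\label{eq:data}
  \sup_\nu\Big(\norm{n_\nu^\ini}_{L^\infty(\Rd)}+\int|x|\,n_\nu^\ini\Big)<\infty.
\end{equation}
\begin{itemize}
\item[(i)] Along a subsequence, $n_\nu^{(i),\ini}\rightharpoonup n_0^{(i),\ini}$ in
$L^2(\Rd)$, and there is a weak solution $(n_0^{(1)},n_0^{(2)})$ of
System~\eqref{eq:Darcy} with these data such that
\begin{align*}
  n_\nu^{(i)}&\rightharpoonup n_0^{(i)} &&\text{weakly in }L^2(0,T;L^2(\Rd)),\\
  n_\nu&\to n_0 &&\text{strongly in }L^2(0,T;L^2(\Rd)),\\
  W_\nu&\to n_0 &&\text{strongly in }L^2(\tau,T;H^1(\Rd)),
  \text{ for all }\tau\in(0,T).
\end{align*}
\item[(ii)] Put $n_0^\ini:=n_0^{(1),\ini}+n_0^{(2),\ini}$. If, along this
subsequence,
\begin{equation}\label{eq:prepared}
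  \limsup_{\nu\to0}\Hc[n_\nu^\ini]\le\Hc[n_0^\ini],
\end{equation}
then $W_\nu\to n_0$ strongly in $L^2(0,T;H^1(\Rd))$. This applies, in particular,
when the data do not depend on $\nu$.
\end{itemize}
\end{theorem}

\begin{remark}[The Hypotheses]\label{rem:hyp}
Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{DDMS}. The statement there
lists uniform bounds on the entropy, the second moment and the interaction energy
of the data. Two further hypotheses are in force in that paper: the uniform
$L^\infty$-bound (B2) of its Section~2, and the assumption
$\Hc[n_\nu^\ini]\le\Hc[n_0^\ini]$ of its Section~4. Together, these imply
\eqref{eq:data} and \eqref{eq:prepared}. We show in Section~\ref{sec:data} that
convergence in $L^2(0,T;H^1(\Rd))$ can fail if \eqref{eq:prepared} is dropped.
\end{remark}

The proof rests on two observations. First, the dissipation of $-\int n_\nu^m$,
with $m<1$, controls $W_\nu^{m-1}|\nabla W_\nu|^2$. This one estimate bounds the
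velocity in $L^2$ and shows that it is uniformly small near the vacuum. Second,
the difference between the squared $L^2$-norms of $n_\nu$ and of its mollification
is nonnegative. Its balance law gives strong convergence of the velocity away from
the vacuum, and the reaction terms enter it only through their size. The limit
equation is not used at any point. It appears in the last step, as a consequence.

The tools have known sources. Lemma~\ref{lem:identity} is a case of the identities
of \cite{DJK}, and we prove it by the commutator argument of DiPerna and Lions
\cite{DL1989}. Such identities are also used in \cite{DJK} to show that the
velocity does not concentrate where the potential takes values in a small set.
Working with a weighted gradient first is an idea of \cite{PX2020}, see also
\cite{LX2021,Dav2022,DJK}. Powers of the density are classical Lyapunov functionals
for nonlinear diffusion \cite{Vaz2007}, and the energy balance of a mollified
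solution is familiar from work on Onsager's conjecture \cite{CET1994}. Our
contribution is the way these are combined. Apart from textbook facts, the proof
of Theorem~\ref{thm:main} quotes only the Aubin--Lions lemma.

Section~\ref{sec:apriori} contains the estimates and Section~\ref{sec:compact} the
compactness argument. The theorem is deduced in Section~\ref{sec:limit}.

\section{A Priori Estimates}\label{sec:apriori}

By \eqref{eq:data}, we can fix $M\ge\bar n$ such that $n_\nu^\ini\le M$ and
$\int(1+|x|)n_\nu^\ini\le M$ for all $\nu$. Constants $C$ never depend on $\nu$.
We write $\norm{\cdot}_p$ for the norm of $L^p(\Rd)$ and $\norm{\cdot}$ for that of
$L^2(Q)$. We let $S_\eps$ be convolution in $x$ with
$\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, where $\rho\in C_c^\infty(\Rd)$ is even,
nonnegative and of unit mass.

In this section $\nu$ is fixed and we drop it from the notation. The total density
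solves
\begin{equation}\label{eq:total}
  \partial_t n=\nabla\cdot(n\nabla W)+R,\qquad
  R:=n^{(1)}G^{(1)}(n)+n^{(2)}G^{(2)}(n).
\end{equation}
Here $W\in L^\infty(0,T;H^2(\Rd))$, so $n\nabla W$ and $R$ belong to
$L^\infty(0,T;L^1(\Rd)\cap L^2(\Rd))$. As usual, we take the representative of $n$
that is weakly continuous from $[0,T]$ to $L^2(\Rd)$. Then $n(0)=n^\ini$, the
functions $n(t)$ are nonnegative and bounded in $L^1(\Rd)\cap L^\infty(\Rd)$, and
Eq.~\eqref{eq:total} may be tested with any $\varphi\in H^1(\Rd)$ between any two
times. In particular, $S_\eps n$ is Lipschitz in time and
\begin{equation}\label{eq:mollified}
  \partial_t S_\eps n=\nabla\cdot S_\eps(n\nabla W)+S_\eps R.
\end{equation}

\subsection{Dissipation Identity.}

\begin{lemma}[Dissipation Identity]\label{lem:identity}
Let $\beta\in C^2([0,\infty))$ be convex, with $\beta(0)=0$, and set
$P(a):=a\beta'(a)-\beta(a)$. For $0\le s\le t\le T$,
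\begin{multline}\label{eq:identity}
  \int\beta(n(t))+\int_s^t\!\!\int\Big[W\beta''(W)|\nabla W|^2
  +\frac1\nu\big(P(n)-P(W)\big)(n-W)\Big]\\
  =\int\beta(n(s))+\int_s^t\!\!\int\beta'(n)R.
\end{multline}
Both terms in the square bracket are nonnegative, since $P'(a)=a\beta''(a)\ge0$.
\end{lemma}

\begin{proof}
Put $v=\nabla W$ and $u=S_\eps n$. Eq.~\eqref{eq:mollified} reads
$\partial_t u=\nabla\cdot(uv)+S_\eps R+c_\eps$, where
\[
  c_\eps:=\nabla\cdot\big(S_\eps(nv)-uv\big)
  =\int n(x-z)\big(v(x-z)-v(x)\big)\cdot\nabla\rho_\eps(z)\dx z-u\,\nabla\cdot v.
\]
At a fixed time, $\norm{v(\cdot-z)-v}_2\le|z|\norm{\nabla v}_2$ gives
$\norm{c_\eps}_1\le C\norm{n}_2\norm{\nabla v}_2$, uniformly in $\eps$. For fixed
$v\in H^1$, the commutator is linear in $n$, and it tends to zero in $L^1$ if
$n\in H^1$, because $S_\eps(nv)$ and $uv$ then both tend to $nv$ in $W^{1,1}$. By
density it does so for all $n\in L^2$. Dominated convergence in time yields
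$c_\eps\to0$ in $L^1(Q)$.

Multiply the equation by $\beta'(u)$. We have
$\beta'(u)\nabla\cdot(uv)=\nabla\cdot(\beta(u)v)+P(u)\Delta W$ with
$\beta(u)v\in W^{1,1}(\Rd)$, and therefore
\[
  \int\beta(u(t))-\int\beta(u(s))
  =\int_s^t\!\!\int\Big[P(u)\Delta W+\beta'(u)(S_\eps R+c_\eps)\Big].
\]
Since $\beta$, $\beta'$ and $P$ are Lipschitz on bounded intervals, we may let
$\eps\to0$. This replaces $u$ by $n$ and $S_\eps R+c_\eps$ by $R$. Finally, write
$P(n)=P(W)+(P(n)-P(W))$, integrate by parts in the first term, and use
$-\Delta W=(n-W)/\nu$ in the second:
\[
  -\int P(n)\Delta W=\int P'(W)|\nabla W|^2
  +\frac1\nu\int\big(P(n)-P(W)\big)(n-W).\qedhere
\]
\end{proof}

\subsection{Uniform Bounds.}
Fix $m:=\frac{d+1}{d+2}<1$. As $\frac{m}{1-m}=d+1$, H\"older's inequality gives,
for $f\ge0$,
\begin{equation}\label{eq:holder}
  \int f^m\le\Big(\int(1+|x|)f\Big)^m\Big(\int(1+|x|)^{-d-1}\Big)^{1-m}
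  =C\Big(\int(1+|x|)f\Big)^m.
\end{equation}

\begin{proposition}[Uniform Bounds]\label{prop:bounds}
We have $0\le n,W\le M$ and $|R|\le Cn$, as well as
\begin{equation}\label{eq:bounds}
  \sup_{t\in[0,T]}\int(1+|x|)n(t)+\norm{\nabla W}^2+\frac1\nu\norm{n-W}^2\le C.
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{eq:vacuum}
  \iint_{\{W\le\delta\}}|\nabla W|^2\le C\delta^{1-m}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\beta(a)=(a-M)_+^3$ and $s=0$ in Eq.~\eqref{eq:identity}. By (G2),
$\beta'(n)R\le0$, so $\int\beta(n(t))\le0$, that is, $n\le M$. Hence
$0\le W\le M$, and $|R|\le Cn$ by (G1).

Let $X:=\sup_t\int(1+|x|)n(t)$. We test Eq.~\eqref{eq:total} with
$\varphi_k=\min\{1+|x|,(k-|x|)_+\}$, which satisfies $|\nabla\varphi_k|\le1$, and
find
\[
  \int n(t)\varphi_k\le M+\norm{n}\norm{\nabla W}+C\int_0^t\!\!\int n\varphi_k.
\]
Gronwall's lemma and the limit $k\to\infty$ give
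\begin{equation}\label{eq:X}
  X\le C\big(1+\norm{n}\norm{\nabla W}\big)<\infty.
\end{equation}

Next, take $\beta(a)=\eta^m-(a+\eta)^m$, with $\eta>0$. This function is convex,
with $-a^m\le\beta(a)\le0$ and $a|\beta'(a)|\le a^m$. By \eqref{eq:holder}, the
integral over $Q$ of the square bracket in Eq.~\eqref{eq:identity} is thus at most
\[
  \int n(T)^m+C\iint_Q n^m\le CX^m.
\]
As $\eta\to0$, we have $P(a)\to(1-m)a^m$ for $a\ge0$, and
$a\beta''(a)\to m(1-m)a^{m-1}$ for $a>0$. Fatou's lemma and the inequality
$(a^m-b^m)(a-b)\ge mM^{m-1}(a-b)^2$, valid on $[0,M]^2$, yield
\begin{equation}\label{eq:weighted}
  \iint_{\{W>0\}}W^{m-1}|\nabla W|^2+\frac1\nu\norm{n-W}^2\le CX^m.
\end{equation}
Since $W\le M$, and $\nabla W=0$ almost everywhere on $\{W=0\}$, it follows that
$\norm{\nabla W}^2\le CX^m$. Also $\norm{n}^2\le MTX$. Therefore \eqref{eq:X}
becomes $X\le C(1+X^{(1+m)/2})$, and $X\le C$ because $m<1$. Now \eqref{eq:bounds}
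and \eqref{eq:vacuum} follow from \eqref{eq:weighted}.
\end{proof}

\section{Compactness of \texorpdfstring{$W_\nu$}{W} and of its Gradient}
\label{sec:compact}

We restore the index $\nu$. By Proposition~\ref{prop:bounds}, we may pass to a
subsequence such that $n_\nu^{(i)}\rightharpoonup n_0^{(i)}$ in $L^2(Q)$ and
$n_\nu^{(i),\ini}\rightharpoonup n_0^{(i),\ini}$ in $L^2(\Rd)$. We set
$n_0:=n_0^{(1)}+n_0^{(2)}$.

\begin{proposition}[Convergence of the Total Density]\label{prop:density}
We have $n_0\in L^2(0,T;H^1(\Rd))$. Along a further subsequence, $n_\nu$ and
$W_\nu$ converge to $n_0$ in $L^2(Q)$ and almost everywhere,
$\nabla W_\nu\rightharpoonup\nabla n_0$ in $L^2(Q)$, and $n_\nu(t)\to n_0(t)$ in
$L^2(\Rd)$ for almost every $t$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounds}, $W_\nu$ is bounded in $L^2(0,T;H^1(\Rd))$, and
$\partial_tW_\nu=K_\nu\star(\nabla\cdot(n_\nu\nabla W_\nu)+R_\nu)$ is bounded in
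$L^2(0,T;H^{-1}(\Rd))$. The Aubin--Lions lemma \cite[Corollary~4]{Sim1987} states
that, for a ball $B$, a sequence bounded in $L^2(0,T;H^1(B))$ with time
derivatives bounded in $L^2(0,T;H^{-1}(B))$ is precompact in $L^2(B\times(0,T))$.
It applies to $W_\nu$. As $\norm{n_\nu-W_\nu}\to0$ and
$\int_{|x|>r}n_\nu(t)^2\le C/r$, the sequence $n_\nu$ is precompact in $L^2(Q)$.
So $n_\nu$ and $W_\nu$ converge strongly to $n_0$. The remaining claims follow
from the bound on $\nabla W_\nu$ and by extraction.
\end{proof}

We keep this subsequence from now on. A uniformly bounded, almost everywhere
convergent factor preserves weak convergence in $L^2$, by dominated convergence.
Consequently,
\begin{equation}\label{eq:products}
  n_\nu\nabla W_\nu\rightharpoonup n_0\nabla n_0\quad\text{and}\quad
  W_\nu\nabla W_\nu\rightharpoonup n_0\nabla n_0\qquad\text{in }L^2(Q).
\end{equation}
The next statement is the heart of the proof.

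\begin{proposition}[Strong Convergence of the Velocity]\label{prop:velocity}
Let $\tau\in[0,T)$ be such that $n_\nu(\tau)$ converges strongly in $L^2(\Rd)$.
Then $\nabla W_\nu\to\nabla n_0$ strongly in $L^2(Q_\tau)$, where
$Q_\tau:=\Rd\times(\tau,T)$.
\end{proposition}

\begin{proof}
\emph{Step 1: away from the vacuum.} Consider the two nonnegative quantities
\[
  E_\eps[f]:=\tfrac12\norm{f}_2^2-\tfrac12\norm{S_\eps f}_2^2,\qquad
  D_\nu(s,t):=\frac1{2\nu}\int_s^t\!\!\int(n_\nu+W_\nu)(n_\nu-W_\nu)^2.
\]
Multiply Eq.~\eqref{eq:mollified} by $S_\eps n_\nu$, integrate, and subtract the
result from Eq.~\eqref{eq:identity} with $\beta(a)=a^2/2$. Since $S_\eps$ is
self-adjoint, we obtain
\begin{multline}\label{eq:key}
  E_\eps[n_\nu(t)]+D_\nu(s,t)+\int_s^t\!\!\int W_\nu|\nabla W_\nu|^2\\
  =E_\eps[n_\nu(s)]+\int_s^t\!\!\int n_\nu\nabla W_\nu\cdot\nabla S_\eps^2n_\nu
  +\int_s^t\!\!\int R_\nu\,(n_\nu-S_\eps^2n_\nu).
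\end{multline}
Take $s=\tau$ and $t=T$, discard $E_\eps[n_\nu(T)]\ge0$, and let $f$ be the limit
of $n_\nu(\tau)$. For fixed $\eps$, we have
$\nabla S_\eps^2n_\nu\to S_\eps^2\nabla n_0$ strongly in $L^2(Q)$. By
\eqref{eq:products} and $\norm{R_\nu}\le C$, the upper limit of the right-hand
side, as $\nu\to0$, is at most
\[
  E_\eps[f]+\iint_{Q_\tau}n_0\nabla n_0\cdot S_\eps^2\nabla n_0
  +C\norm{n_0-S_\eps^2n_0}.
\]
Letting $\eps\to0$, we conclude that
\[
  \limsup_{\nu\to0}\Big(D_\nu(\tau,T)+\iint_{Q_\tau}W_\nu|\nabla W_\nu|^2\Big)
  \le\iint_{Q_\tau}n_0|\nabla n_0|^2.
\]
Put $e_\nu:=\nabla W_\nu-\nabla n_0$. By \eqref{eq:products} and dominated
convergence, the integrals of $W_\nu\nabla W_\nu\cdot\nabla n_0$ and of
$W_\nu|\nabla n_0|^2$ over $Q_\tau$ both tend to
$\iint_{Q_\tau}n_0|\nabla n_0|^2$. Expanding the square therefore gives
\begin{equation}\label{eq:away}
  D_\nu(\tau,T)+\iint_{Q_\tau}W_\nu|e_\nu|^2\to0.
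\end{equation}

\emph{Step 2: removing the weight.} Since $e_\nu\rightharpoonup0$, we have
$\iint_{Q_\tau}|e_\nu|^2=\iint_{Q_\tau}\nabla W_\nu\cdot e_\nu+o(1)$. We split the
last integral according to whether $W_\nu>\delta$ or $W_\nu\le\delta$. The
Cauchy--Schwarz inequality, \eqref{eq:bounds} and \eqref{eq:vacuum} give
\[
  \iint_{Q_\tau}|\nabla W_\nu||e_\nu|
  \le C\Big(\frac1\delta\iint_{Q_\tau}W_\nu|e_\nu|^2\Big)^{1/2}+C\delta^{(1-m)/2}.
\]
Let $\nu\to0$, using \eqref{eq:away}, and then $\delta\to0$.
\end{proof}

\section{Passage to the Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
By Proposition~\ref{prop:density}, almost every $\tau$ is admissible in
Proposition~\ref{prop:velocity}. Hence $e_\nu\to0$ in $L^2(Q_\tau)$ for every
$\tau>0$, and all the asserted convergences hold. The bounds
$0\le n_\nu^{(i)}\le M$ and $\int n_\nu^{(i)}(t)\le C$ define a closed convex
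subset of $L^2(Q)$, so the limits $n_0^{(i)}$ inherit them.

It remains to let $\nu\to0$ in Eq.~\eqref{eq:weak}. Since $e_\nu$ is bounded in
$L^2(Q)$ and tends to zero on each $Q_\tau$, it tends to zero in
$L^1(B\times(0,T))$ for every ball $B$. Thus
$\nabla W_\nu\cdot\nabla\varphi$ may be replaced by
$\nabla n_0\cdot\nabla\varphi\in L^2(Q)$, up to a vanishing error. Moreover,
$G^{(i)}(n_\nu)\varphi\to G^{(i)}(n_0)\varphi$ in $L^2(Q)$ by dominated
convergence. The weak convergence of $n_\nu^{(i)}$ and $n_\nu^{(i),\ini}$ now
gives Eq.~\eqref{eq:weak} with $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
If $n_\nu^\ini\to n_0^\ini$ strongly in $L^2(\Rd)$, as is the case for fixed data,
Proposition~\ref{prop:velocity} with $\tau=0$ proves the claim. We check that
\eqref{eq:prepared} forces this strong convergence, by the usual convexity
argument.

The data lie in the closed convex set
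$\mathcal C:=\{0\le f\le M,\ \int(1+|x|)f\le M\}$ of $L^2(\Rd)$. Fix $q\in(m,1)$
and write $q=\theta m+2(1-\theta)$, with $\theta\in(0,1)$. The function
$h(a)=a(\log a-1)$ is $q$-H\"older continuous on $[0,M]$. So, for
$f,g\in\mathcal C$, H\"older's inequality and \eqref{eq:holder} give
\[
  \int|h(f)-h(g)|\le C\int|f-g|^q
  \le C\Big(\int|f-g|^m\Big)^{\theta}\norm{f-g}_2^{2(1-\theta)}
  \le C\norm{f-g}_2^{2(1-\theta)}.
\]
Thus $\Hc$ is finite and continuous on $\mathcal C$. Since $h''\ge1/M$ on $(0,M]$,
the continuous functional $\Hc-\frac1{2M}\norm{\cdot}_2^2$ is convex on
$\mathcal C$, hence weakly lower semicontinuous. Together with
\eqref{eq:prepared}, this gives
$\limsup\norm{n_\nu^\ini}_2\le\norm{n_0^\ini}_2$, and the weak convergence of the
data is strong.
\end{proof}

\section{A Short Remark on the Initial Data}\label{sec:data}

We close by justifying the last claim of Remark~\ref{rem:hyp}. Oscillations of the
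data can be dissipated in an initial layer, and Eq.~\eqref{eq:key} detects this.
Here, and only here, we take the growth rates as in \cite{DDMS} and use that
System~\eqref{eq:Brinkman} has a weak solution for each $\nu>0$, for compactly
supported nonnegative data with $n^\ini\le\bar n$, see \cite[Section~2]{DDMS} and
\cite{DS2020,DPSV2021}.

\begin{proposition}[Initial Layer]
There are weak solutions of System~\eqref{eq:Brinkman}, with $\nu_k\to0$, whose
data are bounded by $\bar n$ and supported in the unit ball $B$, such that no
subsequence of $W_{\nu_k}$ converges strongly in $L^2(0,T;H^1(\Rd))$.
\end{proposition}

\begin{proof}
Let $f:=\frac{\bar n}2\mathbf 1_B$ and $f_k:=(1+\sin kx_1)f$. Then
$f_k\rightharpoonup f$ and $\norm{f_k}_2^2\to\frac32\norm{f}_2^2$. Also
$S_\eps f_k\to S_\eps f$ in $L^2(\Rd)$, by dominated convergence. Hence
$E_\eps[f_k]\to E_\eps[f]+\frac14\norm{f}_2^2$.

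For fixed $k$, consider solutions with data $(f_k,0)$. By \eqref{eq:away} with
$\tau=0$, we can choose $\nu_k\le1/k$ such that $D_{\nu_k}(0,T)\le1/k$. The
resulting diagonal sequence satisfies \eqref{eq:data}. Suppose that a subsequence
of $W_{\nu_k}$ converges in $L^2(0,T;H^1(\Rd))$. Extract further as in
Proposition~\ref{prop:density}, and pick $t>0$ with $n_{\nu_k}(t)\to n_0(t)$ in
$L^2(\Rd)$. Letting $k\to\infty$ and then $\eps\to0$ in Eq.~\eqref{eq:key}, with
$s=0$, we obtain
\[
  \int_0^t\!\!\int n_0|\nabla n_0|^2
  =\tfrac14\norm{f}_2^2+\int_0^t\!\!\int n_0|\nabla n_0|^2,
\]
which is impossible.
\end{proof}

These data have uniformly bounded entropy, second moment and interaction energy.
Those bounds alone therefore do not give convergence of the velocity up to $t=0$,
although they do give all of part (i) once the data are uniformly bounded.

\begin{thebibliography}{99}

\bibitem{BT1983}
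S.~N. Busenberg and C.~C. Travis,
Epidemic models with spatial spread due to population migration,
\emph{J. Math. Biol.} 16 (1983), 181--198.

\bibitem{CEW2023}
J.~A. Carrillo, A. Esposito and J.~S.-H. Wu,
Nonlocal approximation of nonlinear diffusion equations,
arXiv:2302.08248.

\bibitem{CET1994}
P. Constantin, W. E and E.~S. Titi,
Onsager's conjecture on the energy conservation for solutions of Euler's equation,
\emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{Dav2022}
N. David,
Phenotypic heterogeneity in a model of tumor growth: existence of solutions and
incompressible limit, arXiv:2204.05590.

\bibitem{DDMS}
N. David, T. D\k{e}biec, M. Mandal and M. Schmidtchen,
A degenerate cross-diffusion system as the inviscid limit of a nonlocal tissue
growth model, \emph{SIAM J. Math. Anal.} 56 (2024). Statements and numbering refer
to the preprint arXiv:2303.10620 of March 2023.

\bibitem{DJK}
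N. David, M. Jacobs and I. Kim,
On the singular limit of Brinkman's law to Darcy's law, arXiv:2503.18870.

\bibitem{DMS}
T. D\k{e}biec, M. Mandal and M. Schmidtchen,
From finite to continuous phenotypes in (visco-)elastic tissue growth models,
arXiv:2409.02904.

\bibitem{DPSV2021}
T. D\k{e}biec, B. Perthame, M. Schmidtchen and N. Vauchelet,
Incompressible limit for a two-species model with coupling through Brinkman's law
in any dimension, \emph{J. Math. Pures Appl.} 145 (2021), 204--239.

\bibitem{DS2020}
T. D\k{e}biec and M. Schmidtchen,
Incompressible limit for a two-species tumour model with coupling through
Brinkman's law in one dimension, \emph{Acta Appl. Math.} 169 (2020), 593--611.

\bibitem{DL1989}
R.~J. DiPerna and P.-L. Lions,
Ordinary differential equations, transport theory and Sobolev spaces,
\emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{ES}
C. Elbar and J. Skrzeczkowski,
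On the inviscid limit connecting Brinkman's and Darcy's models of tissue growth
with nonlinear pressure, arXiv:2306.03752.

\bibitem{GP1984}
M.~E. Gurtin and A.~C. Pipkin,
A note on interacting populations that disperse to avoid crowding,
\emph{Quart. Appl. Math.} 42 (1984), 87--94.

\bibitem{GPS2019}
P. Gwiazda, B. Perthame and A. \'Swierczewska-Gwiazda,
A two-species hyperbolic--parabolic model of tissue growth,
\emph{Comm. Partial Differential Equations} 44 (2019), 1605--1618.

\bibitem{Jac2021}
M. Jacobs,
Existence of solutions to reaction cross diffusion systems, arXiv:2107.12412.

\bibitem{LL}
C.-C. Lai and H. Lu,
Joint inviscid, incompressible, and continuous phenotype limit in nonlocal models
of tissue growth, arXiv:2509.16416.

\bibitem{LM2001}
P.-L. Lions and S. Mas-Gallic,
Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non
lin\'eaires, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 332 (2001), 369--376.

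\bibitem{LX2021}
J.-G. Liu and X. Xu,
Existence and incompressible limit of a tissue growth model with autophagy,
\emph{SIAM J. Math. Anal.} 53 (2021), no.~5.

\bibitem{PV2015}
B. Perthame and N. Vauchelet,
Incompressible limit of a mechanical model of tumour growth with viscosity,
\emph{Philos. Trans. Roy. Soc. A} 373 (2015), 20140283.

\bibitem{PX2020}
B.~C. Price and X. Xu,
Global existence theorem for a model governing the motion of two cell populations,
\emph{Kinet. Relat. Models} 13 (2020), 1175--1191.

\bibitem{Sim1987}
J. Simon,
Compact sets in the space $L^p(0,T;B)$,
\emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Vaz2007}
J.~L. V\'azquez,
\emph{The Porous Medium Equation: Mathematical Theory},
Oxford University Press, 2007.

\end{thebibliography}

\end{document}
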